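\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\CC}{\mathcal{CC}}
\newcommand*{\uak}{\mathcal{U}_A(k)}
\newcommand*{\SL}{\operatorname{SL}}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\newcommand*{\av}{\bar\rho}

\title{The optimal spectral expansion of Kac--Moody--Steinberg complexes}
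\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite quotients of Kac--Moody--Steinberg groups over $\mathbb F_q$ give $d$-dimensional coset complexes of bounded degree. Grave de Peralta and Valentiner-Branth bounded the second eigenvalue of their one-dimensional links by $\gamma=\sqrt{m/q}$, where $m$ is the largest edge multiplicity of the Dynkin diagram. For $q>md^2$ they deduced spectral expansion with constant $\gamma/(1-(d-1)\gamma)$. We prove that for all $d\geq4$ and $q\geq4$ the optimal constant is exactly $\gamma$, whatever the diagram and the quotient. The same holds for $d=3$ and $q\geq 11$, over $\mathbb F_3$ from dimension $5$ on, and in the simply laced case over $\mathbb F_2$ from dimension $9$ on. Congruence quotients show that the statement fails in dimension $2$, and in dimension $3$ for $q\leq5$.
\end{abstract}

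\section{Introduction}

Expander graphs are graphs of small degree on which the random walk mixes quickly. A simplicial complex is a spectral high-dimensional expander if the random walk mixes quickly on the graph underlying each of its links. We write $\lambda(X)$ for the largest of the second eigenvalues of these walks, so that $X$ is a $\lambda$-spectral expander exactly when $\lambda\geq\lambda(X)$.

Families of bounded degree were first obtained from Bruhat--Tits buildings \cite{LSV}. Kaufman and Oppenheim \cite{KO} then found examples among coset complexes, and O'Donnell and Pratt \cite{OP} extended these to Chevalley groups. Grave de Peralta and Valentiner-Branth \cite{GV} gave a general construction from finite quotients of Kac--Moody--Steinberg groups (KMS groups). Its input is a finite field $\mathbb F_q$, a non-spherical generalized Cartan matrix $A$ of rank $d+1$ whose proper principal submatrices are spherical, and a finite quotient in which the local groups embed with the correct intersections. We call the output a \emph{KMS complex} (see Section~\ref{sub:kms}). Put
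\[
m=\max_{i\neq j}A_{ij}A_{ji},\qquad \gamma=\sqrt{m/q}.
\]
By \cite[Theorem 4.3]{GV}, if $q\geq4$ then the one-dimensional links of a KMS complex $X$ have second eigenvalue at most $\gamma$. If moreover $\gamma\leq 1/d$, the trickling down theorem \cite{Opp} gives
\[
\lambda(X)\leq\frac{\gamma}{1-(d-1)\gamma}.
\]
This bound is smaller than $1$ only for $q>md^2$.

Sharper trickling down theorems for partite complexes are due to Abdolazimi and Oveis Gharan \cite{AO} and to Leake and Oveis Gharan \cite{LO}. Using the latter, Dikstein, Oppenheim and Valentiner-Branth \cite[Section 2.4]{DOV} obtained the dimension-free bound $2/(\sqrt q-2)$ in type $\tilde A_d$. The main theorem of \cite{LO}, applied to each link separately, also gives $\lambda(X)\leq\gamma$ when $d\geq3$ and $q$ is large enough. All these arguments use only the spectra of the one-dimensional links, and in the affine types they give nothing for $q\leq4$.

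We determine $\lambda(X)$ exactly, down to the smallest fields.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $X$ be a KMS complex of dimension $d\geq3$ over $\mathbb F_q$, where $q>m$. Then
\[
\lambda(X)=\sqrt{m/q}
\]
in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $d\geq4$ and $q\geq4$;
\item $d=3$ and $q\geq11$;
\item $d\geq5$ and $q=3$;
\item $d\geq9$ and $q=2$.
\end{enumerate}
If $d=3$ and $q\geq4$, then $\lambda(X)<0.99$, except possibly when $q=4$ and the diagram is a square with two double edges.
\end{maintheorem}

Case (i) covers every field allowed in \cite{GV}, and includes the twisted affine and the hyperbolic types. The next result shows that the bounds on $d$ in (i) and on $q$ for $d=5$ cannot be lowered. It also finds the asymptotically optimal constant for the walk on $X$ itself in type $\tilde A_d$.

\begin{maintheorem}[Propositions~\ref{prop:cycle} and~\ref{prop:lower}]\label{thm:B}
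Let $d\geq2$, let $q$ be any prime power, and put $c=q^{-1/2}$. Every KMS complex $X$ of type $\tilde A_d$ over $\mathbb F_q$ satisfies
\[
\lambda_2(X)\leq\frac{2}{d(\sqrt q-1)\bigl(1-q^{-\lfloor(d+2)/4\rfloor}\bigr)}.
\]
The complexes $X_f$ given by the quotients $\SL_{d+1}(\mathbb F_q[x]/(f))$, with $f$ irreducible, satisfy
\[
\liminf_{\deg f\to\infty}\lambda_2(X_f)\geq\frac1d\left(\frac{1+c}{1-c}\,(1-c^{d+1})^2+(d+1)c^{2d+2}-1\right).
\]
This lower bound exceeds $\gamma$ if $d=2$, if $d=3$ and $q\leq5$, and if $d\in\{4,5\}$ and $q=2$.
\end{maintheorem}

Both bounds are $(2+o(1))/(d(\sqrt q-1))$ as $d\to\infty$. Together with the known supply of finite quotients, Theorem~\ref{thm:A} has the following consequence.

\begin{maincorollary}[Corollary~\ref{cor:families}]
For $d\geq4$ and $q\geq4$, every matrix $A$ as above gives an infinite family of bounded degree $\sqrt{m/q}$-spectral expanders of dimension $d$. For $d\geq9$ there is an infinite family of bounded degree $1/\sqrt2$-spectral expanders of dimension $d$ in which each $(d-1)$-face lies in exactly two maximal faces.
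\end{maincorollary}

The proof measures the correlation between two types of vertices inside a link of arbitrary dimension. In the classical types we bound these correlations through the representations of a unipotent radical. The bounds are better than those that follow from the one-dimensional links, and the difference is enough to handle small fields. To combine them we use angles between fixed subspaces, a method due to Dymara and Januszkiewicz \cite{DJ}, Ershov and Jaikin-Zapirain \cite{EJ} and Kassabov \cite{Kas}.

Section~\ref{section:prelim} fixes the notation and collects the inequalities between angles. Section~\ref{section:local} treats the local groups of classical type. Theorem~\ref{thm:A} is proved in Section~\ref{section:main}, and the lower bounds in Section~\ref{section:lower}. In Section~\ref{section:comparison} we compare with earlier bounds and list the cases that remain open.

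\section{Preliminaries}\label{section:prelim}

Throughout, $k=\mathbb F_q$, $t=1/q$ and $c=\sqrt t$. We write $J-i$ for $J\setminus\{i\}$.

\subsection{High-dimensional spectral expanders}

Let $Y$ be a finite pure simplicial complex of positive dimension. Weight each edge by the number of maximal faces containing it, and let $\lambda_2(Y)$ be the second largest eigenvalue of the resulting random walk on the vertices. For a $d$-dimensional complex $X$, we let $\lambda(X)$ be the maximum of $\lambda_2$ over the links of all faces of dimension at most $d-2$. This includes the link of the empty face, which is $X$.

\subsection{Kac--Moody--Steinberg groups and their coset complexes}\label{sub:kms}

Let $A$ be a non-spherical generalized Cartan matrix indexed by a set $I$ of size $d+1$, such that $A_J$ is spherical for all $J\subsetneq I$. Assume $q>m$. For $J\subsetneq I$, let $U_J$ be the positive unipotent subgroup of the Chevalley group of type $A_J$ over $k$. Since $q>m$, it is generated by the simple root groups $U_j$ with $j\in J$ \cite[Proposition 7]{Abr}. The KMS group $\uak$ is the direct limit of these \emph{local groups}. We also write $U_I=\uak$.

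\begin{definition}
Let $\phi\colon\uak\to G$ be a surjection onto a finite group such that, for all $J,K\subsetneq I$,
\begin{enumerate}[label=(\alph*)]
\item $\phi$ is injective on $U_J$;
\item $\phi(U_J)\cap\phi(U_K)=\phi(U_{J\cap K})$.
\end{enumerate}
The associated \emph{KMS complex} is the coset complex $X=\CC(G;(\phi(U_{I-i}))_{i\in I})$. Its vertices are the cosets $g\phi(U_{I-i})$, and its faces are the sets of cosets with a common element.
\end{definition}

This is the construction of \cite{GV}, except that we also allow $q=2,3$. By (a) and (b), the link of a face of type $I\setminus J$, for $J\subsetneq I$, is isomorphic to $X_J=\CC(U_J;(U_{J-i})_{i\in J})$. The maximal faces of $X_J$ correspond to the elements of $U_J$. We put $X_I=X$.

We view the Dynkin diagram as an unoriented graph with simple and double edges. For $d\geq3$ the possibilities are the following \cite[Sections 2.5 and 6.9]{Hum}:
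\begin{itemize}
\item the affine diagrams $\tilde A_d,\tilde B_d,\tilde C_d,\tilde D_d,\tilde E_6,\tilde E_7,\tilde E_8,\tilde F_4$;
\item a square with one double edge, or with two opposite double edges ($d=3$);
\item a pentagon with one double edge ($d=4$).
\end{itemize}
None of our estimates depends on the orientation of the double edges.

\subsection{Angles between fixed subspaces}

Let $G$ act on $V=\ell^2(G)$ by right translation. For a subgroup $H\leq\uak$, let $P_H$ be the orthogonal projection onto the vectors fixed by $\phi(H)$. For $J\subseteq I$ we write $P_J=P_{U_J}$ and $V^J=P_JV$.

\begin{definition}
For distinct $i,j\in J\subseteq I$, put
\[
r_J(i,j)=\|P_{J-i}P_{J-j}-P_J\|,\qquad \rho_J(i,j)=r_J(i,j)^2 .
\]
Let $\av_J$ be the average of $\rho_J(i,j)$ over all pairs $\{i,j\}\subseteq J$.
\end{definition}

Thus $r_J(i,j)$ is the largest value of $|\ip vw|$ for unit vectors $v\in V^{J-i}$ and $w\in V^{J-j}$ orthogonal to $V^J$. It is smaller than $1$, since $V^{J-i}\cap V^{J-j}=V^J$. If $J\neq I$, then $V$ is a multiple of the regular representation of $U_J$, so $r_J$ depends only on $A_J$ and $k$.

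\begin{lemma}\label{lem:eig}
If $|J|=n\geq2$, then
\[
\lambda_2(X_J)\leq\max_{i\in J}\frac1{n-1}\sum_{j\in J-i}r_J(i,j)
\qquad\text{and}\qquad
\lambda_2(X_J)\leq\sqrt{\av_J}.
\]
If $J=\{i,j\}$, then $\lambda_2(X_J)=r_J(i,j)$.
\end{lemma}

\begin{proof}
A function on the vertices of $X_J$ is a tuple $(f_i)_{i\in J}$, where $f_i\in\ell^2(\phi(U_J))$ is fixed by $U_{J-i}$. The random walk operator is given by
\begin{equation}\label{eq:walk}
(\mathsf Mf)_i=\frac1{n-1}\sum_{j\in J-i}P_{J-i}f_j .
\end{equation}
On tuples of constants its eigenvalues are $1$ and $-1/(n-1)$. Suppose that all $f_i$ have mean zero and that the numbers $x_i=\|f_i\|$ satisfy $\sum x_i^2=1$. Then
\[
(n-1)\ip{\mathsf Mf}f\leq\sum_{i\neq j}r_J(i,j)x_ix_j .
\]
The right side is at most the largest row sum of the matrix $(r_J(i,j))$. Since $\sum_{i\neq j}x_i^2x_j^2\leq1-1/n$, the Cauchy--Schwarz inequality also bounds it by $(n-1)\sqrt{\av_J}$. The last assertion is immediate from \eqref{eq:walk}.
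\end{proof}

Let $h,i,j\in J$ be distinct, and put $Q=P_{J-h}$. If $v\in V^{J-i}$, then $v-Qv$ lies in $V^{J-h-i}$ and is orthogonal to $V^{J-h}$. Hence for $v\in V^{J-i}$ and $w\in V^{J-j}$ we have
\begin{equation}\label{eq:cond}
|\ip{v-Qv}{w-Qw}|\leq r_{J-h}(i,j)\,\|v-Qv\|\,\|w-Qw\| .
\end{equation}
For $x,y,z\in[0,1)$ define
\[
\Theta(x,y,z)=\frac{(\sqrt x+\sqrt{yz})^2}{(1-y)(1-z)} .
\]
This function is increasing in each variable. Part (d) of the next lemma is a form of the three-subspace estimates of \cite{EJ} and \cite[Section 4]{Kas}. We include a proof.

\begin{lemma}\label{lem:angles}
Let $h,i,j\in J$ be distinct.
\begin{enumerate}[label=(\alph*)]
\item If $i$ and $j$ lie in different components of $J$, then $\rho_J(i,j)=0$. If they lie in the same component $K$, then $\rho_J(i,j)\leq\rho_K(i,j)$.
\item If $h$ separates $i$ from $j$, then $\rho_J(i,j)\leq\rho_J(i,h)\rho_J(h,j)$.
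\item $1-\rho_J(i,j)\geq(1-\rho_{J-h}(i,j))(1-\rho_J(i,h))$.
\item $\rho_J(i,j)\leq\Theta\bigl(\rho_{J-h}(i,j),\rho_{J-j}(i,h),\rho_{J-i}(j,h)\bigr)$.
\end{enumerate}
In particular, if $i$ separates $h$ from $j$, then
\begin{equation}\label{eq:tree}
\rho_J(i,j)\leq\frac{\rho_{J-h}(i,j)}{1-\rho_{J-j}(i,h)} .
\end{equation}
\end{lemma}

\begin{proof}
If no edge joins the disjoint sets $K$ and $L$, then $U_K$ and $U_L$ commute, so $P_{K\cup L}=P_KP_L=P_LP_K$. This gives (a). For (b), write $J-h=K\sqcup L$ in this way, with $i\in K$ and $j\in L$. Then
\[
P_{J-i}P_{J-j}=P_{J-i}P_LP_KP_{J-j}=P_{J-i}P_{J-h}P_{J-j}.
\]
So $P_{J-i}P_{J-j}-P_J$ is the product of $P_{J-i}P_{J-h}-P_J$ and $P_{J-h}P_{J-j}-P_J$.

For (c), let $v\in V^{J-i}$ be a unit vector orthogonal to $V^J$, and put $Q=P_{J-h}$. Then
\[
\|v-P_{J-j}v\|^2\geq\|(1-P_{J-h-j})(v-Qv)\|^2\geq(1-\rho_{J-h}(i,j))\|v-Qv\|^2 ,
\]
and $\|v-Qv\|^2\geq1-\rho_J(i,h)$.

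For (d), put $r=r_J(i,j)$, $\alpha=r_{J-h}(i,j)$, $\beta=r_{J-j}(i,h)$ and $\beta'=r_{J-i}(j,h)$. We may assume $r>0$. Choose real unit vectors $v\in V^{J-i}$ and $w\in V^{J-j}$, orthogonal to $V^J$, with $P_{J-j}v=rw$ and $P_{J-i}w=rv$. If $Qv=0$, then $r\leq\alpha$ by \eqref{eq:cond}. Otherwise put $z=Qv/\|Qv\|$. No two of $v,w,z$ are proportional.

For unit vectors $x,y$, write $x_y=x-\ip xyy$. We have $v_z=v-Qv$ and $\|w-Qw\|\leq\|w_z\|$, so \eqref{eq:cond} gives $|\ip{v_z}{w_z}|\leq\alpha\|v_z\|\|w_z\|$. As $v_w=v-P_{J-j}v$ and $w_v=w-P_{J-i}w$, the same argument gives
\[
|\ip{v_w}{z_w}|\leq\beta\|v_w\|\|z_w\|,\qquad |\ip{w_v}{z_v}|\leq\beta'\|w_v\|\|z_v\| .
\]
Thus $z,w,v$ are the vertices of a spherical triangle whose angles have cosines at most $\alpha,\beta,\beta'<1$ in absolute value. The side opposite $z$ has cosine $r$. The spherical law of cosines for angles yields
\[
r\leq\frac{\alpha+\beta\beta'}{\sqrt{(1-\beta^2)(1-\beta'^2)}},
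\]
which is (d). Finally, \eqref{eq:tree} follows from (a) and (d).
\end{proof}

Suppose that $J$ is a tree on $n$ nodes and that $\rho_J\leq\mu\leq1$ on every edge. By (b), $\rho_J\leq\mu^s$ on pairs at distance $s$. Therefore
\begin{equation}\label{eq:mu}
\av_J\leq\frac2n\,\mu+\Bigl(1-\frac2n\Bigr)\mu^2 ,
\end{equation}
and the right side does not increase with $n$.

\section{Local groups of classical type}\label{section:local}

In this section $J=\{1,\dots,n\}$ is connected of classical type, with the standard numbering. Thus the double edge of $B_n$ and $C_n$ is $\{n-1,n\}$, and the fork of $D_n$ ends in $n-1$ and $n$. For the structure of $U_J$ we refer to \cite{Car}.

\subsection{Reduction to a unipotent radical}

Fix distinct $i,j\in J$. We have $U_J=N\rtimes L$, where $L=U_{J-i}$ and $N$ is the product of the root groups of the positive roots involving $\alpha_i$. Put $M=N\cap U_{J-j}$, so that $U_{J-j}=M\rtimes U_{J-i-j}$. Let $T$ be the average over $\ell\in L$ of the projections $P_{\ell M\ell^{-1}}$. We regard $T$ as an element of the group algebra of $N$.

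\begin{lemma}\label{lem:radical}
We have $\rho_J(i,j)\leq\max_\pi\|\pi(T)\|$, where $\pi$ runs over the non-trivial irreducible representations of $N$. If $N$ is abelian, then $\rho_J(i,j)$ equals the largest probability that a non-trivial character of $N$ is trivial on a random $L$-conjugate of $M$.
\end{lemma}

\begin{proof}
If $v$ is fixed by $L$, then $P_Jv=P_Nv$ and $\|P_{J-j}v\|^2=\|P_Mv\|^2=\ip{Tv}v$. This gives the inequality. If $\pi\neq1$ is a character of $N$, then a non-zero $L$-fixed vector $v$ in $\operatorname{Ind}_N^{U_J}\pi$ satisfies $P_Nv=0$ and $\|P_Mv\|^2=\pi(T)\|v\|^2$.
\end{proof}

In each case below, the conjugates of $M$ are indexed by the complements $S$ of a fixed subspace $F$ in a vector space over $k$. The complement $S$ is uniformly distributed, and we write $s=\dim S$. We use two elementary facts.
\begin{enumerate}[label=(S\arabic*)]
\item A non-zero linear form vanishes on $S$ with probability $0$ if it vanishes on $F$, and with probability $t^s$ otherwise.
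\item Let $0\neq u\in F$. Given $W=S+ku$, the space $S$ is uniform among the $q^s$ hyperplanes of $W$ that do not contain $u$.
\end{enumerate}

\subsection{The classical types}

\begin{proposition}\label{prop:classical}
\begin{enumerate}[label=(\alph*)]
\item In type $A_n$ we have $\rho_J(i,j)=t^{|i-j|}$.
\item In types $B_n$ and $C_n$ we have $\rho_J(i,n)\leq2t^{n-i}$, with equality for $n=2$.
\item In type $D_n$ we have $\rho_J(i,n)\leq t^{n-1-i}(1+t-t^{n-i})$ for $i\leq n-2$, and $\rho_J(1,n)\leq t^{n-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Type $A_n$.} Let $i<j$ and take the radical at $i$. Then $N=k^i\otimes k^{n+1-i}$, and the conjugates of $M$ are the subgroups $k^i\otimes S$, with $s=j-i$. Characters of $N$ correspond to bilinear forms. By (S1), a non-zero form vanishes on $k^i\otimes S$ with probability at most $t^s$. A suitable form of rank one attains this value.

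In the other types we take the radical at $n$. Then $L$ is the unitriangular group of $k^n$, the space $F$ is spanned by the first $i$ basis vectors, and $s=n-i$.

\emph{Type $C_n$.} Here $N$ is the group of symmetric tensors on $k^n$, and its characters correspond to quadratic forms $\xi$. We must bound the probability that $\xi|_S=0$, where $\xi\neq0$. If $\xi$ factors through $k^n/F$, this never happens. Otherwise there is $u\in F$ such that $\xi|_{S+ku}\neq0$ for all $S$. Indeed, if $\xi|_F\neq0$, take $u$ with $\xi(u)\neq0$. If $\xi|_F=0$, take $u\in F$ outside the radical of the polar form; the polar form pairs $u$ trivially with $F$, hence non-trivially with $S$.

A non-zero quadratic form vanishes on at most two hyperplanes, since each of them gives a linear factor. So (S2) gives the bound $2t^s$. For $n=2$, the form $x_1(x_1-x_2)$ attains it.

\emph{Type $D_n$.} Here $N=\Lambda^2k^n$, and we must bound the probability that $S$ is isotropic for a given alternating form $\xi\neq0$. If $F$ lies in the radical of $\xi$, this never happens. Otherwise choose $u\in F$ outside the radical, and put $W=S+ku$. By (S1), the event $\xi(u,W)=0$ has probability $p\leq t^s$, and $p=0$ if $i=1$.

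Outside this event, choose $y\in W$ with $\xi(u,y)\neq0$. If $S$ is isotropic, then $S\cap u^\perp$ is the radical of $\xi|_W$, and this is a complement of $\langle u,y\rangle$ in $W$. So $S$ is determined by the line $S\cap\langle u,y\rangle\neq ku$, which leaves at most $q$ possibilities. By (S2), the total probability is at most $p+(1-p)t^{s-1}$. This proves (c).

\emph{Type $B_n$.} In characteristic $2$, the special isogeny identifies $U_J$ with the group of type $C_n$ and preserves the simple root groups \cite[\S10]{Ste}. So let $q$ be odd. Then $N=k^n\times\Lambda^2k^n$, with product
\[
(y,\omega)(y',\omega')=(y+y',\omega+\omega'+y\wedge y'),
\]
and the conjugates of $M$ are the subgroups $S\times\Lambda^2S$.

Fix a non-trivial character $\psi$ of $k$. In an irreducible representation $\pi\neq1$, the central subgroup $\Lambda^2k^n$ acts by $\psi\circ\xi$ for some alternating form $\xi$. If $\xi=0$, then $\pi(T)\leq t^s$ by (S1). So let $\xi\neq0$. For an isotropic subspace $S$, let $E_S$ be the projection onto the vectors fixed by all $\pi(y,0)$ with $y\in S$. Put $E_S=0$ if $S$ is not isotropic. Then $\pi(T)$ is the expectation of $E_S$.

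As in type $D_n$, we may assume that some $u\in F$ lies outside the radical, and we define $W$ and $p$ as there. Put $E=E_{ku}$. We bound the sum of the $E_S$ over the hyperplanes $S$ of $W$ that do not contain $u$.

Suppose first that $\xi(u,y)\neq0$ for some $y\in W$, and put $H=\langle u,y\rangle$. The sum of $E_\ell$ over all lines $\ell\subset H$ is $1+\sigma$, where $\sigma=t\sum_{z\in H}\pi(z,0)$. The operator $\sigma$ is self-adjoint, and
\[
\sigma^2=t^2\sum_{z\in H}\pi(z,0)\sum_{z'\in H}\psi(\xi(z',z))=1 .
\]
Distinct isotropic hyperplanes $S$ meet $H$ in distinct lines other than $ku$, and $E_S\leq E_{S\cap H}$. Hence $\sum_SE_S\leq2-E$.

Suppose next that $\xi(u,W)=0$. Then either all the $E_S$ vanish, or $W$ is isotropic. In the second case all these projections commute with each other and with $E$, and $E_SE_{S'}=E_W\leq E$ for $S\neq S'$. Hence $\sum_SE_S\leq q^sE+(1-E)$.

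By (S2) and $pq^s\leq1$, we conclude that
\[
\pi(T)\leq t^s\bigl((1-p)(2-E)+p(q^sE+1-E)\bigr)\leq2t^s .\qedhere
\]
\end{proof}

We fix the notation
\[
\nu=t+2t^2(1-t),\qquad \delta_0=t(1+t-t^2),\qquad\delta=t(1+t-t^3).
\]
These satisfy $\delta_0\leq\delta\leq\nu\leq2t$.

\begin{corollary}\label{cor:edges}
\begin{enumerate}[label=(\alph*)]
\item In types $B_n$ and $C_n$, for $i<j<n$ we have $\rho_J(i,j)\leq t^{j-i}+2(1-t^{j-i})t^{n-i}$. In particular, $\rho_J\leq\nu$ on simple edges.
\item In type $D_n$, we have $\rho_J\leq\delta_0$ on the two edges of the fork, and
\[
\rho_J(i,i+1)\leq t+(1-t^2)t^{n-1-i}\leq\delta\qquad(i\leq n-3).
\]
\item In type $D_4$, we have $\rho_J\leq\delta_0$ on all edges and $\rho_J\leq t^2$ on all pairs of leaves.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $J-n$ has type $A_{n-1}$, parts (a) and (b) follow from Proposition~\ref{prop:classical} and Lemma~\ref{lem:angles}(c) with $h=n$. For (b) and (c) we also use the diagram automorphisms.
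\end{proof}

\section{Main theorem}\label{section:main}

We now prove Theorem~\ref{thm:A}, which we restate.

\begin{theorem}\label{thm:main}
Let $X$ be a KMS complex of dimension $d\geq3$ over $\mathbb F_q$, where $q>m$. Then $\lambda(X)\geq\gamma$. Equality holds if $d=3$ and $q\geq11$, if $d\geq4$ and $q\geq4$, if $d\geq5$ and $q=3$, and if $d\geq9$ and $q=2$. If $d=3$ and $q\geq4$, then $\lambda(X)<0.99$, except possibly for the square with two double edges over $\mathbb F_4$.
\end{theorem}

\begin{corollary}\label{cor:families}
For $d\geq4$ and $q\geq4$, every $A$ as in Section~\ref{sub:kms} gives infinitely many complexes $X$ of bounded degree with $\lambda(X)=\gamma$. For $d\geq9$ there are infinitely many $d$-dimensional complexes with $\lambda(X)=1/\sqrt2$ in which each vertex lies in $2^{d(d+1)/2}$ maximal faces and each $(d-1)$-face lies in two.
\end{corollary}

\begin{proof}
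For $q\geq4$, arbitrarily large quotients satisfying (a) and (b) exist by \cite[Section 3.3]{GV}. For $q=2$, use the quotients of type $\tilde A_d$ in Section~\ref{section:lower}. A face of type $I\setminus J$ lies in $|U_J|$ maximal faces.
\end{proof}

The inequality $\lambda(X)\geq\gamma$ follows from Lemma~\ref{lem:eig} and Proposition~\ref{prop:classical}, applied to an edge $J$ of multiplicity $m$. For the reverse inequality we show that $\av_J\leq\gamma^2$ for all $J\subseteq I$ with $|J|\geq2$, except for $J=I$ of type $\tilde A_d$, where we use row sums. By Lemma~\ref{lem:angles}(a), we may assume that $J$ is connected.

\begin{remark}\label{rmk:mono}
Each bound of Section~\ref{section:local}, divided by $t$, is a non-decreasing function of $t\in(0,1/2]$. This property is preserved by sums, products, maxima and $\Theta$. Since $\gamma^2=mt$, an inequality $\av_J\leq\gamma^2$ obtained by these operations only has to be checked for the smallest $q$ under consideration. We do so without further mention.
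\end{remark}

\subsection{Simply laced trees}\label{sub:simple}

Here we show that $\av_J\leq t$. In type $A_n$ this is Proposition~\ref{prop:classical}(a).

\subsubsection*{The $D_n$ case, for all $q$}
For $q\geq3$, use \eqref{eq:mu} with $\mu=\delta$. At $q=3$ we have $\delta=35/81$, and $n\geq4$ gives $\av_J<0.31$.

Let $q=2$, so that $\delta=11/16$ and $\delta_0=5/8$. There are $n-1$ edges and $n-1$ pairs at distance $2$. For $n\geq6$ this gives
\[
\av_J\leq\tfrac2n(\delta+\delta^2)+(1-\tfrac4n)\delta^3<0.496 .
\]
For $n=5$, the two pairs at distance $3$ have $\rho_J\leq t^3$ by Proposition~\ref{prop:classical}(c). So $10\av_J\leq4\delta+4\delta^2+1/4<4.9$. For $n=4$, Corollary~\ref{cor:edges}(c) gives $\av_J\leq7/16$.

\subsubsection*{The $E_n$ and $\tilde E_n$ cases, for $q\geq3$}
Let $J$ be any simply laced subtree of $I$ that consists of three arms meeting at a node $z$. We claim that $\rho_J\leq t/(1-t)$ on every edge, and argue by induction on $|J|$.

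Let $\{i,j\}$ be an edge, with $i$ closer to $z$. Let $h$ be a neighbour of $z$ on an arm that does not contain $j$. The component of $J-h$ containing $i$ is a path, so $\rho_{J-h}(i,j)\leq t$. If $i=z$, then likewise $\rho_{J-j}(i,h)\leq t$. Otherwise $i$ and $h$ are at distance at least $2$, and by induction $\rho_{J-j}(i,h)\leq t^2/(1-t)^2\leq t$. The claim now follows from \eqref{eq:tree}.

At $q=3$, inequality \eqref{eq:mu} with $\mu=1/2$ and $|J|\geq6$ gives $\av_J\leq1/3$.

\subsubsection*{The $\tilde D_d$ case}
Let $d=4$ and $q\geq4$. By Corollary~\ref{cor:edges}(c) and Lemma~\ref{lem:angles}(d), the four edges have $\rho_I\leq\delta_0/(1-\delta_0)$, and the six pairs of leaves have $\rho_I\leq\Theta(t^2,t^2,t^2)=t^2/(1-t)^2$. At $q=4$ these bounds are $19/45$ and $1/9$, so $\av_I<0.236$.

Now let $d\geq5$. An edge $\{i,j\}$ cuts the tree into two sides. Let $s$ be the largest distance from $i$ to a node on its side, and define $s'$ in the same way for $j$. Then $s+s'=d-3$, and we may assume $s\geq s'$. Let $h$ be a leaf at distance $s$ from $i$ on its side. By Proposition~\ref{prop:classical}, $\rho_{I-j}(i,h)\leq t^s(1+t)$, and this improves to $t$ when $s=1$. By Corollary~\ref{cor:edges}(b), $\rho_{I-h}(i,j)$ is at most $\delta_0$ if $s'=0$, and at most $t+(1-t^2)t^{s'+1}\leq\delta$ otherwise. We insert these bounds in \eqref{eq:tree}.
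\begin{itemize}
\item Let $d=5$ and $q\geq3$. At $q=3$ we get $x=11/23$ on the four outer edges and $y=35/54$ on the central edge. Hence $15\av_I\leq y+4x+2x^2+4xy+4x^2y<4.86$.
\item Let $d\geq6$ and $q\geq3$. Then $s\geq2$. At $q=3$ we may take $\mu=35/69$ in \eqref{eq:mu}, and $|I|\geq7$ gives $\av_I<0.329$.
\item Let $d\geq9$ and $q=2$. If $s'\leq2$, then $s\geq4$ and we get $22/29$. If $s'\geq3$, we get $35/52$. So $\rho_I\leq\mu=0.76$ on all edges. With $n=d+1\geq10$, there are $n-1$, $n$ and $n-3$ pairs at distance $1$, $2$ and $3$. Hence
\[
\av_I\leq\mu^4+\tfrac2n\Bigl((\mu-\mu^4)+\tfrac{10}9(\mu^2-\mu^4)+(\mu^3-\mu^4)\Bigr)<0.495 .
\]
\end{itemize}

\subsection{Trees with a double edge}\label{sub:double}

Here we show that $\av_J\leq2t$. In types $B_n$ and $C_n$, all edges have $\rho_J\leq2t$, and hence so do all pairs.

\subsubsection*{The $\tilde B_d$ and $\tilde C_d$ cases}
Given an edge $\{i,j\}$, define $s\geq s'$ and $h$ as for $\tilde D_d$. Now $s+s'\geq d-2$, and $s'=0$ on a double edge. Proposition~\ref{prop:classical} gives $\rho_{I-j}(i,h)\leq2t^s$. Also $\rho_{I-h}(i,j)$ is at most $2t$ on a double edge and at most $\nu$ on a simple edge. We apply \eqref{eq:tree} and then \eqref{eq:mu}.
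\begin{itemize}
\item Let $d=3$ and $q\geq11$. Take $\mu=2t/(1-2t)$. At $q=11$ this gives $\av_I<0.14<2/11$.
\item Let $d=4$ and $q\geq4$. If $s\geq2$, the edge has $\rho_I\leq2t/(1-2t^2)$. The only other edge is the central edge of $\tilde B_4$. Taking $h$ in the fork, it has $\rho_I\leq\nu/(1-t)$. At $q=4$ these bounds are $4/7$ and $11/24$, so $\av_I<0.43$.
\item Let $d\geq5$ and $q\geq3$. Double edges have $\rho_I\leq2t/(1-2t^3)$, and simple edges have $\rho_I\leq\nu/(1-2t^2)$. At $q=3$ these bounds are $18/25$ and $13/21$, so $\av_I<0.59$.
\end{itemize}

\subsubsection*{The $F_4$ and $\tilde F_4$ cases, for $q\geq4$}
Number the path $\tilde F_4$ by $0,\dots,4$, with double edge $\{2,3\}$, and let $F_4=\{1,2,3,4\}$. In both diagrams, \eqref{eq:tree} gives
\[
\rho_J(2,3)\leq\frac{2t}{1-t},\qquad \rho_J(1,2),\ \rho_J(3,4)\leq y:=\frac{\nu}{1-2t^2}.
\]
Here we take $h=4$ for the first two edges and $h=1$ for the third. In $\tilde F_4$, taking $h=3$ and using $\rho_{F_4}(1,3)\leq y$, we also get $\rho_I(0,1)\leq t/(1-y)$.

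At $q=4$, the double edge has $\rho_J\leq2/3$ and the simple edges have $\rho_J\leq5/12$. Every other pair is joined by a path containing a simple edge. Hence $\av_J\leq\frac16\cdot\frac23+\frac56\cdot\frac5{12}<\frac12$.

\subsection{Cycles of type $\tilde A_d$}\label{sub:cycle}

Identify $I$ with $\mathbb Z/n$, where $n=d+1$. Three nodes $i,j,h$ cut the cycle into three arcs. Let $s$ be the length of the arc from $i$ to $j$, and let $a,b$ be the other two lengths. By Proposition~\ref{prop:classical}(a) and Lemma~\ref{lem:angles}(d),
\begin{equation}\label{eq:arcs}
r_I(i,j)\leq\frac{c^s+c^{n-s}}{\sqrt{(1-t^a)(1-t^b)}} .
\end{equation}

\begin{proposition}\label{prop:cycle}
In type $\tilde A_d$ with $d\geq2$, for every $q$,
\[
\lambda_2(X)\leq\frac{2c(1-c^d)}{d(1-c)\bigl(1-t^{\lfloor(d+2)/4\rfloor}\bigr)},
\qquad
\lambda_2(X_J)\leq\frac{2c}{(|J|-1)(1-c)}\quad(J\subsetneq I,\ |J|\geq2).
\]
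\end{proposition}

\begin{proof}
Choose $h$ in the middle of the longer arc between $i$ and $j$. Then $a,b\geq\lfloor(d+2)/4\rfloor$. Sum \eqref{eq:arcs} over $j$ and apply Lemma~\ref{lem:eig}. For $J\neq I$, use Proposition~\ref{prop:classical}(a) in place of \eqref{eq:arcs}.
\end{proof}

The first bound is at most $c$ if $d\geq6$ and $q\geq3$, since $2/((1-c)(1-t^2))<5.4$ for $q\geq3$. It is also at most $c$ if $d\geq9$ and $q=2$. Indeed, for $q=2$ that quantity is less than $9.2$, and less than $8.8$ after multiplication by $1-c^9$.

For smaller $d$ we evaluate the row sum $\Sigma=\sum_jr_I(i,j)$ directly from \eqref{eq:arcs}, with the same choice of $h$. We need $\Sigma\leq dc$.
\begin{itemize}
\item For $d=3$ we get $\Sigma/c\leq2(\sqrt{1+t}+c)/(1-t)$. At $q=11$ this is less than $2.97$.
\item For $d=4$ we get
\[
\frac\Sigma c\leq\frac{2(1+c^3)}{1-t^2}+\frac{2(c+t)}{\sqrt{(1-t)(1-t^2)}} .
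\]
At $q=5$ this is less than $3.75$.
\item For $d=5$ and $q=3$, the bounds at distance $1,2,3$ are $5/(2\sqrt{13})$, $1/2$ and $1/2$. So $\Sigma\leq5/\sqrt{13}+3/2$. The inequality $5/\sqrt{13}+3/2<5/\sqrt3$ is equivalent, after squaring twice, to $1560000<1249^2=1560001$.
\end{itemize}
By Remark~\ref{rmk:mono}, only $d=4$, $q=4$ is left. There \eqref{eq:arcs} is not sufficient, and we compare the decompositions of one vector under two overlapping radicals. Decompositions of this kind are familiar from proofs of relative property (T), see \cite{Bur}.

\begin{proposition}\label{prop:A4}
In type $\tilde A_4$ over $\mathbb F_4$ we have $\lambda_2(X)<1/2$.
\end{proposition}

\begin{proof}
Let $r_1$ and $r_2$ be the largest values of $r_I$ on pairs at distance $1$ and $2$. All vectors below are orthogonal to $V^I$. Our arguments use only the local groups, so they are invariant under the symmetries of the cycle.

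By \eqref{eq:arcs}, $r_1\leq3/5$. Let $v\in V^{I-0}$ and $w\in V^{I-3}$ be unit vectors, and put $x=\|P_{I-4}v\|$ and $y=\|P_{I-4}w\|$. Then $x,y\leq r_1$, and \eqref{eq:cond} gives $|\ip vw|\leq xy+\frac18\sqrt{(1-x^2)(1-y^2)}$. By the inequality of arithmetic and geometric means,
\[
r_2\leq\tfrac18+\tfrac78r_1^2 .
\]
We will prove that
\begin{equation}\label{eq:boot}
r_1\leq\frac12+\frac{3r_1^4}{2(2+r_1^2)} .
\end{equation}
The right side increases with $r_1$. Starting from $r_1\leq0.6$, we get $r_1\leq0.583$ and then $r_1\leq0.575$. Thus $r_2\leq0.415$, and $\lambda_2(X)\leq(r_1+r_2)/2<1/2$ by Lemma~\ref{lem:eig}.

To prove \eqref{eq:boot}, fix a unit vector $v\in V^{I-0}$ and put $g=\|P_{I-3}v\|^2$. Write $U_{[e,l]}$ for the root group of $\alpha_e+\dots+\alpha_l$, where $\alpha_{-1}=\alpha_4$. Let
\[
\Delta=\|P_{U_{[0,1]}U_{[0,2]}}v\|^2-\|P_{U_{[0,0]}U_{[0,1]}U_{[0,2]}}v\|^2 .
\]

\emph{Step 1: the radical at $0$ in $U_{I-4}$.} This is the abelian group $\prod_{l=0}^3U_{[0,l]}$. Decompose $v=\sum v_\eta$ according to its characters $\eta=(\eta_0,\dots,\eta_3)\in k^4$. Then $\Delta$ is the sum of $\|v_\eta\|^2$ over all $\eta$ with $\eta_0\neq0$ and $\eta_1=\eta_2=0$. The group $U_{\{1,2,3\}}$ fixes $v$, and it is transitive on the characters with a given non-zero $\eta_3$. So if $v''=\sum_{\eta_3\neq0}v_\eta$, then
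\[
\Delta\geq\frac{q-1}{q^3}\|v''\|^2=\frac3{64}\|v''\|^2 .
\]
Choose a unit vector $w\in V^{I-3}$ with $\ip vw=\sqrt g$, and put $y=\|P_{I-4}w\|\leq r_1$. The components $v_\eta$ with $\eta\neq0$ and $\eta_3=0$ are orthogonal to $w$, since $U_{\{0,1,2\}}$ fixes $w$. The component with $\eta=0$ is $P_{I-4}v$, of norm at most $r_1$. The vector $v''$ lies in $V^{I-4-0}$ and is orthogonal to $V^{I-4}$. As $r_{I-4}(0,3)=1/8$, we obtain
\[
\sqrt g\leq r_1y+\tfrac18\|v''\|\sqrt{1-y^2}.
\]
Apply the Cauchy--Schwarz inequality with weights $(2+y^2)/3$ and $(1-y^2)/3$. This gives
\begin{equation}\label{eq:gD}
g\leq\frac{3r_1^2y^2}{2+y^2}+\frac3{64}\|v''\|^2\leq\frac{3r_1^4}{2+r_1^2}+\Delta .
\end{equation}

\emph{Step 2: the radical at $0$ in $U_{I-3}$.} This is the abelian group $\prod U_{[e,l]}$, with $e\in\{-1,0\}$ and $l\in\{0,1,2\}$. Decompose $v=\sum v_\xi$ according to its characters, which are $2\times3$ matrices $\xi=(\xi_{e,l})$. Let $v^*$ be the sum of those $v_\xi$ for which column $0$ is not in the span of columns $1$ and $2$.

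The group $U_{\{4,1,2\}}$ acts on the matrices by row operations and by adding multiples of a column to earlier columns. It preserves our condition, so $v^*\in V^{I-3-0}$. Column $0$ is non-zero in every component of $v^*$, and $U_{[-1,0]}U_{[0,0]}\leq U_{I-3-1}$. Hence $v^*$ is orthogonal to $V^{I-3-1}$.

Now $\Delta$ is the sum of $\|v_\xi\|^2$ over all $\xi$ with $\xi_{0,0}\neq0$ and $\xi_{0,1}=\xi_{0,2}=0$. All these $\xi$ contribute to $v^*$, so $\|v^*\|^2\geq\Delta$. The remainder $v^\circ=v-P_{I-3}v-v^*$ lies in $V^{I-3-0}$, is orthogonal to $V^{I-3}$, and satisfies $\|v^\circ\|^2\leq1-g-\Delta$.

\emph{Step 3: conclusion.} Let $w\in V^{I-1}$ be a unit vector. Define $g'$, $\Delta'$, $w^*$ and $w^\circ$ for $w$ by means of the reflection $i\mapsto1-i$, which fixes $3$. By Step 2,
\[
\ip vw=\ip{P_{I-3}v}{P_{I-3}w}+\ip{v^\circ}{w^\circ}.
\]
Since $r_{I-3}(0,1)=1/2$, it follows that
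\[
|\ip vw|\leq\frac{g+g'}2+\frac{\|v^\circ\|^2+\|w^\circ\|^2}4\leq\frac12+\frac{(g-\Delta)+(g'-\Delta')}4 .
\]
Together with \eqref{eq:gD}, this proves \eqref{eq:boot}.
\end{proof}

\subsection{Hyperbolic cycles}\label{sub:hyp}

Here we show that $\av_I\leq2t$.

\subsubsection*{The squares, for $q\geq11$}
In a subdiagram with three nodes, $\rho$ is at most $2t$ on a double edge, at most $\nu$ on a simple edge, and at most $2t^2$ on the two end nodes. No two double edges are adjacent. So Lemma~\ref{lem:angles}(d) bounds $\rho_I$ on double edges, simple edges and diagonals by
\[
\Theta(2t,\nu,2t^2),\qquad\Theta(\nu,2t,2t^2),\qquad\Theta(2t^2,2t,\nu),
\]
respectively. At $q=11$ these are at most $0.250$, $0.180$ and $0.098$. There are at most two double edges, so $\av_I\leq0.176<2/11$.

\subsubsection*{The pentagon, for $q\geq4$}
Let $I=\mathbb Z/5$, with double edge $\{0,1\}$. By Section~\ref{section:local},
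\[
\rho_{I-4}(1,2)\leq\nu,\qquad\rho_{I-2}(1,4)\leq2t^2,\qquad\rho_{I-1}(2,4)=t^2 .
\]
Lemma~\ref{lem:angles}(d) now bounds $\rho_I$ on the three pairs in $\{1,2,4\}$. Section~\ref{section:local} also gives
\[
\rho_{I-4}(0,1)\leq2t,\qquad\rho_{I-4}(1,3)\leq t^2+2t^3(1-t^2),\qquad\rho_{I-4}(2,3)\leq t+2t^3(1-t).
\]
We combine these with the bounds on $\rho_I(1,4)$, $\rho_I(1,4)$ and $\rho_I(2,4)$ respectively, using Lemma~\ref{lem:angles}(c) with $h=4$. For $q\geq5$ we weaken $1-(1-x)(1-y)$ to $x+y$, so that Remark~\ref{rmk:mono} applies. The reflection $i\mapsto1-i$ accounts for the remaining pairs. The resulting upper bounds are as follows.
\[
\begin{array}{l|cccccc|c}
\text{pairs}&12,\,04&14,\,02&24&01&13,\,03&23,\,34&10\av_I\\\hline
q=4&0.555&0.407&0.365&0.704&0.462&0.539&4.995\\
q=5&0.369&0.211&0.177&0.611&0.267&0.390&3.262
\end{array}
\]
In both rows $\av_I<2t$.

\subsection{End of the proof}

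Sections~\ref{sub:simple}--\ref{sub:hyp} cover every connected $J\subseteq I$ in the four ranges of Theorem~\ref{thm:main}. Indeed, $F_4$, $\tilde F_4$, $\tilde D_4$ and the pentagon occur only for $d=4$, and the squares only for $d=3$. The types $E_n$ and $\tilde E_n$ occur only for $6\leq d\leq8$. For $q=2$ the diagram is simply laced. This proves that $\lambda(X)=\gamma$ in these ranges.

Finally, let $d=3$ and $q\geq4$. All proper links have $\lambda_2\leq\gamma<0.71$. In each diagram we find one pair with $\rho_I\leq0.85$.
\begin{itemize}
\item In $\tilde A_3$, a diagonal has $r_I\leq2t/(1-t)$ by \eqref{eq:arcs}.
\item In $\tilde B_3$ and $\tilde C_3$, a double edge has $\rho_I\leq2t/(1-t)$ by \eqref{eq:tree}.
\item In the square on $\mathbb Z/4$ whose only double edge is $\{0,1\}$, taking $h=2$ gives $\rho_I(1,3)\leq\Theta(2t^2,\nu,t)\leq0.85$.
\item In the other square, for $q\geq5$, a diagonal has $\rho_I\leq\Theta(2t^2,2t,\nu)\leq0.84$.
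\end{itemize}
Hence $\lambda_2(X)\leq\sqrt{5.85/6}<0.99$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Quotients in special linear groups}\label{section:lower}

We use the congruence quotients of type $\tilde A_d$ from \cite[Section 5]{GV}, in a form that is valid for every $q$. Let $n=d+1\geq3$. Let $b_1,\dots,b_n$ be the standard basis of $k[x]^n$, and extend it to a $k$-basis by $b_{s+n}=xb_s$. For $1\leq s\leq n$ and $s<s'<s+n$, let $E_{s,s'}$ be the $k[x]$-linear map that sends $b_s$ to $b_{s'}$ and kills the other standard basis vectors. These maps are the off-diagonal matrix units, each multiplied by $1$ or $x$.

Let $f\in k[x]$ be irreducible of degree at least $2$. Sending $U_i$ to $1+kE_{i,i+1}$ defines a homomorphism
\[
\phi\colon\uak\longrightarrow G=\SL_n(k[x]/(f)).
\]
The image of $U_J$ is $1$ plus the span of those $E_{s,s'}$ with $s,\dots,s'-1\in J$ modulo $n$. The $E_{s,s'}$ stay linearly independent modulo $f$, so conditions (a) and (b) hold. Iterated commutators give all elementary matrices with entry $ax^r$, where $a\in k$ and $r\geq1$. Since $x$ is invertible modulo $f$, the map $\phi$ is onto. We denote the resulting KMS complex by $X_f$.

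\begin{proposition}\label{prop:lower}
We have $\liminf_{\deg f\to\infty}\bigl(1+d\lambda_2(X_f)\bigr)\geq\Lambda$, where
\[
\Lambda=\sum_{j=0}^{n-1}\bigl((1+c)c^j-c^n\bigr)^2=\frac{1+c}{1-c}(1-c^n)^2+nc^{2n}.
\]
\end{proposition}

\begin{proof}
Let $\mathsf S$ be the summation map $(f_i)\mapsto\sum f_i$ on tuples of mean zero. By \eqref{eq:walk}, $1+d\mathsf M=\mathsf S^*\mathsf S$ on these tuples, while $\mathsf S\mathsf S^*=\sum_iP_{I-i}$ on the orthogonal complement of $V^I$. Every irreducible representation of $G$ occurs in $V$. Therefore
\begin{equation}\label{eq:test}
1+d\lambda_2(X_f)\geq\sum_{i\in I}\frac{\|P_{I-i}\Phi\|^2}{\|\Phi\|^2}
\end{equation}
for every non-zero vector $\Phi$ in a unitary representation of $G$ without invariant vectors.

Let $\Omega$ be the set of non-zero vectors of $(k[x]/(f))^n$, written in the basis $b_1,\dots,b_{n\deg f}$. The group $G$ is transitive on $\Omega$. Let $\deg y$ be the index of the last non-zero coordinate of $y$. Fix $D\geq n$, and let $\deg f\geq D$. Define $\Phi\in\ell^2(\Omega)$ by $\Phi(y)=c^{\deg y}$ if $\deg y\leq D$, and $\Phi(y)=0$ otherwise. There are $(1-t)q^s$ vectors of degree $s$, so $\|\Phi\|^2=(1-t)D$.

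Let $0\leq s\leq D-n$, and let $i\equiv s$ modulo $n$. The group $U_{I-i}$ preserves the span of $b_1,\dots,b_s$, and it acts as the full unitriangular group on the block spanned by $b_{s+1},\dots,b_{s+n}$. Consider a vector $y$ with $s<\deg y\leq s+n$ whose first non-zero coordinate in this block has index $s+j$. There are $(q-1)q^{s+n-j}$ such vectors. A random element of $U_{I-i}$ makes the last $n-j$ coordinates of the block uniform, so
\[
(P_{I-i}\Phi)(y)=c^{s+n}\Bigl(c^{n-j}+(1-t)\sum_{u=0}^{n-j-1}c^u\Bigr)=c^{s+n}(1+c-c^{n+1-j}).
\]
Together these vectors contribute $(1-t)((1+c)c^{j-1}-c^n)^2$ to $\|P_{I-i}\Phi\|^2$. Summing over $j$ and $s$ gives
\[
\sum_i\|P_{I-i}\Phi\|^2\geq(1-t)(D-n+1)\Lambda .
\]
As $\deg f\to\infty$, the projection of $\Phi$ onto the constants tends to $0$ in norm. Apply \eqref{eq:test} to $\Phi$ minus this projection, and then let $D\to\infty$.
\end{proof}

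For $d=2$ we have
\[
(\Lambda-1)/2=c+c^2(1-c^2-c^3+c^4)>c
\]
for every $q$. In the other cases listed in Theorem~\ref{thm:B}, the values are as follows.
\[
\begin{array}{c|cccccc}
(d,q)&(3,2)&(3,3)&(3,4)&(3,5)&(4,2)&(5,2)\\\hline
(\Lambda-1)/d\ \geq&0.842&0.666&0.550&0.473&0.776&0.711\\
\gamma\ \leq&0.708&0.578&0.500&0.448&0.708&0.708
\end{array}
\]
Together with Proposition~\ref{prop:cycle}, this proves Theorem~\ref{thm:B}.

\section{Comparison and open cases}\label{section:comparison}

\subsection{Comparison to earlier bounds}

The criterion of \cite{LO} requires that the matrix of second eigenvalues of the one-dimensional links has largest eigenvalue below $1$. For affine diagrams that eigenvalue is $2/\sqrt q$. For general arrangements of subspaces, the corresponding condition cannot be weakened \cite[Theorem 1.2]{Kas}. The cases $q\leq4$ therefore call for information about larger links, which Proposition~\ref{prop:classical} supplies.

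In type $\tilde A_d$, the main theorem of \cite{LO} bounds $\lambda_2(X_J)$ by $2/((|J|-1)(\sqrt q-2))$ for $q\geq5$. Proposition~\ref{prop:cycle} replaces $\sqrt q-2$ by $\sqrt q-1$ and holds for all $q$. For $J=I$ it has an additional factor, which tends to $1$ exponentially fast in $d$. Proposition~\ref{prop:lower} shows that $\sqrt q-1$ is asymptotically best possible.

In type $\tilde A_2$, the bound of \cite{GV} is $c/(1-c)=c+c^2+O(c^3)$. By Proposition~\ref{prop:lower}, it is sharp up to $O(q^{-3/2})$. So the loss from trickling down is real in dimension $2$.

\subsection{Remaining cases}

Consider the statement that every $d$-dimensional KMS complex over $\mathbb F_q$ with $q>m$ satisfies $\lambda(X)=\gamma$. Theorems~\ref{thm:A} and~\ref{thm:B} prove or disprove it for every pair $(d,q)$ with $d\geq2$, with seven exceptions:
\[
(3,7),\quad(3,8),\quad(3,9),\quad(4,3),\quad(6,2),\quad(7,2),\quad(8,2).
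\]
We have not decided these pairs. Where the statement fails, we have not determined the supremum of $\lambda(X)$ over all quotients. Our estimates also give no uniform gap for the square with two double edges over $\mathbb F_4$.

\begin{thebibliography}{DOV26}

\bibitem[AO22]{AO} D.~Abdolazimi and S.~Oveis Gharan. An improved trickle-down theorem for partite complexes. arXiv:2208.04486, 2022.

\bibitem[Abr96]{Abr} P.~Abramenko. \emph{Twin buildings and applications to S-arithmetic groups}. Lecture Notes in Mathematics 1641, Springer, 1996.

\bibitem[Bur91]{Bur} M.~Burger. Kazhdan constants for $\SL(3,\mathbb Z)$. \emph{J. Reine Angew. Math.} 413:36--67, 1991.

\bibitem[Car89]{Car} R.~W. Carter. \emph{Simple groups of Lie type}. Wiley, 1989.

\bibitem[DOV26]{DOV} Y.~Dikstein, I.~Oppenheim and I.~Valentiner-Branth. Polynomial swap coboundary expansion with applications to LTCs and PCPs. arXiv:2611.16295, 2026.

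\bibitem[DJ02]{DJ} J.~Dymara and T.~Januszkiewicz. Cohomology of buildings and their automorphism groups. \emph{Invent. Math.} 150:579--627, 2002.

\bibitem[EJ10]{EJ} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.} 179:303--347, 2010.

\bibitem[GV25]{GV} L.~Grave de Peralta and I.~Valentiner-Branth. High-dimensional expanders from Kac--Moody--Steinberg groups. arXiv preprint, 2024; version of January 31, 2025.

\bibitem[Hum90]{Hum} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem[Kas11]{Kas} M.~Kassabov. Subspace arrangements and property T. \emph{Groups Geom. Dyn.} 5:445--477, 2011.

\bibitem[KO18]{KO} T.~Kaufman and I.~Oppenheim. Construction of new local spectral high dimensional expanders. In \emph{Proceedings of STOC}, 2018.

\bibitem[LO25]{LO} J.~Leake and S.~Oveis Gharan. Trickle-down theorems via C-Lorentzian polynomials II: Pairwise spectral influence and improved Dobrushin's condition. arXiv:2510.06549, 2025.

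\bibitem[LSV05]{LSV} A.~Lubotzky, B.~Samuels and U.~Vishne. Ramanujan complexes of type $\tilde A_d$. \emph{Israel J. Math.} 149:267--299, 2005.

\bibitem[OP22]{OP} R.~O'Donnell and K.~Pratt. High-dimensional expanders from Chevalley groups. In \emph{Proceedings of CCC}, 2022.

\bibitem[Opp18]{Opp} I.~Oppenheim. Local spectral expansion approach to high dimensional expanders part I: Descent of spectral gaps. \emph{Discrete Comput. Geom.} 59:293--330, 2018.

\bibitem[Ste68]{Ste} R.~Steinberg. \emph{Lectures on Chevalley groups}. Yale University, 1968.

\end{thebibliography}

\end{document}
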